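\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bir}{\mathfrak{Bir}}
\newcommand{\Birr}{\mathrm{Bir}}

\begin{document}

\title{Syzygies of tri-linear birational maps without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four tri-linear forms define a rational map $\phi:(\P^1)^3\dashrightarrow\P^3$ over $\C$. Bus\'e, Gonz\'alez-Maz\'on and Schicho characterized the birationality of $\phi$ by the first syzygies of these forms. Their proof classifies the birational maps up to automorphisms and inspects each class by computer. We give a short proof that needs neither step: the required syzygies come from one $3\times3$ determinant and one dimension count. The argument also covers a one-parameter family of maps that is missing from the classification. With the same tools, we recover the eight irreducible components of the space of tri-linear birational maps.
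\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
Tri-linear maps $(\P^1)^3\dashrightarrow\P^3$ are the simplest tensor-product parametrizations of volumes in geometric modeling. When such a map is birational, preimages are given by a formula. Syzygies of a fixed degree are the solutions of a linear system, so it is useful to be able to read birationality from them. Our aim is to explain directly why this is possible.

\subsection*{Previous works and context}
The link between syzygies and birationality goes back to Hulek, Katz and Schreyer \cite{HKS}. A general multi-graded criterion is given in \cite{BCD}, and bi-linear maps to the plane are treated in \cite{SZ,BBC}. The criterion for tri-linear maps is due to Bus\'e, Gonz\'alez-Maz\'on and Schicho \cite[Theorem 6.1]{BGS}. They describe the Cohen--Macaulay curves of small tri-degree, derive a list of 19 orbits of birational maps, and compute syzygies of representatives with \textsc{Macaulay2}. The tensor rank criteria of Bus\'e and Maz\'on \cite{BM} take this theorem as an input. J\"uttler, Maz\'on and Schicho \cite{JMS} write down the syzygies of general maps, starting from \cite{BGS,BM}. We know of no earlier proof of the criterion that avoids the classification.

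The proof below uses linear algebra, unique factorization, Bertini's theorem and the adjunction formula. No result of \cite{BGS} is assumed, but several ideas come from there. These are the genus argument and the quadric in Proposition~\ref{nf222} \cite[Lemma 3.1, Proposition 3.5]{BGS}, the inversion of $\phi$ one coordinate at a time, and the description of type $(1,1,1)$ by minors \cite[\S6]{BGS}. Factoring a map through a projection is an idea that \cite{BGS} takes from Pan, Ronga and Vust \cite{PRV}. The rank test that separates planes from quadrics, which underlies Lemma~\ref{principal}, is noted in \cite[\S2.1]{BM}.

What we add is a construction of the syzygies that works for all maps of a given type at once, degenerate or not. We also observe that the splitting condition in the criterion is just divisibility by the generator of a principal ideal. We do not treat the minimal free resolutions computed in \cite{BGS}, which the criterion does not need.

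\subsection*{Organization of the paper}
In \S\ref{prelim} we fix notation and study the type of a map. In \S\ref{normal} we derive two normal forms. The syzygy criterion is Theorem~\ref{main}, proved in \S\ref{syz}. That section ends with Example~\ref{family}, which shows that there are infinitely many orbits, so checking a finite list of representatives cannot suffice. Finally, \S\ref{space} is a complement, in which the normal forms give the other principal result of \cite{BGS}, on irreducible components.

\section{Preliminaries}\label{prelim}

\subsection{Tri-linear maps and their relations}
Let $X=(\P^1)^3$ and $R=\C[x_0,x_1,y_0,y_1,z_0,z_1]$. The three pairs of variables have tri-degrees $e_1=(1,0,0)$, $e_2=(0,1,0)$ and $e_3=(0,0,1)$. Throughout,
\[
\phi=(f_0:f_1:f_2:f_3):X\dashrightarrow\P^3,\qquad f_l\in R_{(1,1,1)},
\]
is a \emph{dominant} rational map, so the $f_l$ are algebraically independent. We write $W=\langle f_0,\dots,f_3\rangle$ for their linear span and $Z\subset X$ for the set of their common zeros, the \emph{base points}.

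We use the affine coordinates $x=x_1/x_0$, $y=y_1/y_0$, $z=z_1/z_0$, and identify a form of known tri-degree with its dehomogenization. Thus $\phi$ is birational exactly when $x,y,z$ lie in the field
\[
K=\C(f_1/f_0,\,f_2/f_0,\,f_3/f_0).
\]
The phrase ``in suitable coordinates'' allows a linear change in each pair of variables and a change of basis of $W$.

Let $t=(t_0,\dots,t_3)^T$, and let $J$ be the kernel of $R[t]\to R[\tau]$, $t_l\mapsto\tau f_l$. It is a multi-homogeneous prime ideal with $J\cap R=0$. Its non-zero multi-homogeneous elements are the \emph{relations} of $\phi$. A \emph{syzygy} is a relation that is linear in $t$, and its tri-degree is that of its coefficients. We put $J_1=J\cap\C[x_0,x_1,t]$, and define $J_2,J_3$ likewise with the other two pairs.

\subsection{The type of $\phi$}
Write
\[
(f_0,f_1,f_2,f_3)^T=M_1\,m,\qquad m=(y_0z_0,\ y_0z_1,\ y_1z_0,\ y_1z_1)^T,
\]
where $M_1$ is a $4\times4$ matrix of linear forms in $x_0,x_1$. Define $M_2$ and $M_3$ symmetrically.

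\begin{lemma}\label{principal}
The ideal $J_i$ is generated by one irreducible relation $F_i$. Its degree $r_i$ in $t$ is $1$ if $\det M_i$ vanishes identically, and $2$ otherwise.
\end{lemma}

\begin{proof}
Take $i=1$. The syzygies in $J_1$ are the non-zero homogeneous row vectors $a(x_0,x_1)$ with $aM_1=0$, so they exist exactly when $\det M_1=0$. If $\det M_1\ne0$, put $v=\operatorname{adj}(M_1)\,t$. Substituting $t=f$ turns $v$ into $(\det M_1)\,m$, so $v_0v_3-v_1v_2$ is a relation of degree $2$ in $t$. In both cases $J_1\neq0$.

Algebraic independence of the $f_l$ gives $J_1\cap\C[x_0,t]=0$. Hence the prime ideal $J_1$ has height one and is principal. Its generator has the least degree in $t$ among the relations in $J_1$.
\end{proof}

Let $d_i\ge1$ be the degree of $F_i$ in the $i$-th pair of variables. We have $x\in K$ exactly when there is a relation of the form $x_0a_1(t)-x_1a_0(t)$, that is, when $d_1=1$. So $\phi$ is birational if and only if $d_1=d_2=d_3=1$. In that case $F_1=x_0a_1-x_1a_0$, where $(a_0:a_1)$ is the first component of $\phi^{-1}$ in lowest terms. Thus $(r_1,r_2,r_3)$ lists the degrees of the three components of $\phi^{-1}$. This triple is called the \emph{type} of $\phi$. For any dominant $\phi$, Lemma~\ref{principal} gives
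\begin{equation}\label{linear}
\phi\text{ has a syzygy of tri-degree }e_i\iff d_i=r_i=1,
\end{equation}
and such a syzygy is a scalar multiple of $F_i$.

\begin{lemma}\label{invert}
Suppose that $x\in K$. If $y\in K$, or if $r_1=2$, then $\phi$ is birational.
\end{lemma}

\begin{proof}
By dominance, some $f_l/f_0$ depends on $z$. It is a M\"obius function of $z$ over $\C(x,y)$, so $z\in K(x,y)$. This settles the first case. If $r_1=2$, the equality $m=M_1^{-1}f$ shows that $y,z\in K(x)$.
\end{proof}

\section{Normal forms of tri-linear birational maps}\label{normal}

Projecting an irreducible quadric hypersurface from a point outside it gives a map of degree two. So if the projection is birational, its center lies on the quadric. We use this remark twice.

\begin{lemma}\label{base}
Let $\phi$ be birational. The image of $Z$ in the $i$-th factor of $X$ is all of $\P^1$ if $r_i=1$, and is finite if $r_i=2$.
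\end{lemma}

\begin{proof}
Take $i=1$. At a base point $M_1m=0$, so $\det M_1$ vanishes there. This proves the claim for $r_1=2$.

Let $r_1=1$, and let $\xi\in\P^1$ be general. The restriction of $\phi$ to $\{\xi\}\times\P^1\times\P^1$ is birational onto a surface. It is the Segre embedding $m$ followed by the singular matrix $M_1(\xi)$. This matrix therefore has rank $3$, and it projects the Segre quadric birationally from the point $\ker M_1(\xi)$. That point lies on the quadric, which means that there is a base point over $\xi$. The claim follows because $Z$ has closed image.
\end{proof}

\begin{proposition}\label{nf122}
Let $\phi$ be birational of type $(1,2,2)$. In suitable coordinates,
\[
f_0\in\langle1,y,z\rangle,\qquad f_1=xf_0,\qquad W\subset\langle1,y,z,x,xy,xz\rangle .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{base}, the set $Z$ is infinite and lies on finitely many lines $\P^1\times\{\mathrm{point}\}$. So it contains one of them, which we move to $y_0=z_0=0$. This gives the inclusion. The irreducible relation $F_1=x_0a_1-x_1a_0$ has independent linear forms $a_0,a_1$, which we take as $t_0,t_1$. Then $f_1=xf_0$, so $f_0$ does not involve $x$.
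\end{proof}

\begin{proposition}\label{nf222}
Let $\phi$ be birational of type $(2,2,2)$. In suitable coordinates there is a non-zero form $q=\lambda yz+\mu xz+\nu xy$ such that $\phi$ is the composition of
\[
\zeta=(1:x:y:z:q):X\dashrightarrow Y=\{w_0w_4=q(w_1,w_2,w_3)\}\subset\P^4
\]
with the projection from a point $P\in Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{base}, the set $Z$ is finite. We claim that at some $Q\in Z$ the differentials $df_l(Q)$ span a space of dimension at most one. Suppose not, and take general $g,h\in W$. The surfaces $g=0$ and $h=0$ then meet transversally at each of the finitely many base points. By Bertini's theorem \cite[III.10.9]{Har} they also meet transversally elsewhere. So their intersection $\Gamma$ is a smooth curve. Since $\omega_X=\Oc_X(-2,-2,-2)$, adjunction \cite[II.8.20]{Har} gives
\[
\omega_\Gamma=\bigl(\omega_X\otimes\Oc_X(2,2,2)\bigr)|_\Gamma=\Oc_\Gamma ,
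\]
and every component of $\Gamma$ has genus one. But $\phi$ maps some component birationally onto a general line of $\P^3$. This contradiction proves the claim.

Move $Q$ to $x_0=y_0=z_0=0$. The value of a tri-linear form at $Q$ is its coefficient of $xyz$. When this is zero, its differential at $Q$ consists of its coefficients of $yz,xz,xy$. Hence $W$ is a hyperplane in $\langle1,x,y,z,q\rangle$ for some $q\ne0$ as in the statement. In other words, $\phi$ is $\zeta$ followed by the projection from a point $P\in\P^4$. As $\zeta$ is birational onto the irreducible quadric $Y$, this projection is birational on $Y$. Therefore $P\in Y$.
\end{proof}

\section{Syzygies of tri-linear birational maps}\label{syz}

We call two syzygies \emph{independent} if neither is a multiple of the other. In every pair considered below one of the two is irreducible, so this is the same as linear independence over $R$. To independent syzygies $G=y_0G_0+y_1G_1$ and $H=y_0H_0+y_1H_1$ of tri-degree $e_1+e_2$ we attach the resultant
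\[
u_{xy}=G_0H_1-G_1H_0\in\C[x_0,x_1,t].
\]
We say that $u_{xy}$ \emph{splits} if it is divisible by a linear form in $x_0,x_1$. Permuting $x,y,z$ cyclically defines $u_{yz}$ and $u_{zx}$, and what it means for them to split.

\begin{theorem}[{\cite[Theorem 6.1]{BGS}}]\label{main}
A dominant tri-linear map $\phi$ is birational if and only if it falls under one of the following cases, where $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}
\item There is a syzygy in each of the tri-degrees $e_1,e_2,e_3$.
\item There are syzygies in tri-degrees $e_i$ and $e_j$, and none in $e_k$.
\item There is a syzygy in tri-degree $e_i$, none in $e_j$ or $e_k$, and a syzygy independent of the first in $e_i+e_j$ or in $e_i+e_k$.
\item There is no syzygy in tri-degree $e_1$, $e_2$ or $e_3$, there are two independent syzygies in each of $e_1+e_2$, $e_2+e_3$, $e_1+e_3$, and at least two of $u_{xy},u_{yz},u_{zx}$ split.
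\end{enumerate}
The respective types are $(1,1,1)$, $(1,1,1)+e_k$, $(1,1,1)+e_j+e_k$ and $(2,2,2)$.
\end{theorem}

\begin{proof}
By \eqref{linear}, a birational map has $r_i=1$ if it has a syzygy of tri-degree $e_i$, and $r_i=2$ otherwise. This gives the types. For the equivalence, count how many of $e_1,e_2,e_3$ carry a syzygy. If two or three do, then two of $x,y,z$ lie in $K$, and $\phi$ is birational by Lemma~\ref{invert}. If exactly one does, apply Proposition~\ref{p122} after permuting the factors of $X$. If none does, apply Proposition~\ref{p222} and its cyclic permutations.
\end{proof}

\subsection{Maps of type $(1,2,2)$}

\begin{proposition}\label{p122}
Suppose that $\phi$ has a syzygy of tri-degree $e_1$ and none of tri-degree $e_2$ or $e_3$. Then $\phi$ is birational if and only if it has a syzygy of tri-degree $e_1+e_2$ that is not a multiple of $F_1$.
\end{proposition}

\begin{proof}
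We have $x\in K$. Let $y_0G_0+y_1G_1$ be a syzygy as in the statement. Then $G_0$ and $G_1$ do not both lie in $J_1=(F_1)$. So the equation $G_0(x,f)+y\,G_1(x,f)=0$ is non-trivial and gives $y\in K$. By Lemma~\ref{invert}, $\phi$ is birational.

Conversely, let $\phi$ be birational, hence of type $(1,2,2)$. In the coordinates of Proposition~\ref{nf122}, write $f_l=g_l+h_lz$ with $g_l\in\langle1,x,y,xy\rangle$ and $h_l\in\langle1,x\rangle$. Here $g_0$ and $h_0$ do not involve $x$. The determinant
\[
\begin{vmatrix}t_0&t_2&t_3\\ g_0&g_2&g_3\\ h_0&h_2&h_3\end{vmatrix}
=\alpha t_0+\beta t_2+\gamma t_3
\]
vanishes at $t=f$. Its coefficients have degree at most one in each of $x$ and $y$, except that $\alpha$ may have degree two in $x$. Since $f_1=xf_0$, we may replace $x^2t_0$ by $xt_1$, which removes this exception. If $\beta=\gamma=0$, then no $f_l/f_0$ would depend on $z$, contrary to dominance. So we obtain a syzygy of tri-degree $e_1+e_2$ that involves $t_2$ or $t_3$. It is not a multiple of $F_1=x_0t_1-x_1t_0$.
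\end{proof}

\subsection{Maps of type $(2,2,2)$}
The next statement is slightly sharper than case (4), since it requires only one pair of syzygies and one resultant.

\begin{proposition}\label{p222}
Suppose that $\phi$ has no syzygy of tri-degree $e_1$, $e_2$ or $e_3$.
\begin{enumerate}
\item[(a)] If $\phi$ is birational, it has two independent syzygies of tri-degree $e_1+e_2$.
\item[(b)] Given any two such syzygies $G,H$, the map $\phi$ is birational if and only if $u_{xy}$ splits.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The type is $(2,2,2)$, so Proposition~\ref{nf222} applies. The forms
\[
A=x_0w_1-x_1w_0,\qquad B=y_0w_2-y_1w_0,
\]
\[
C=x_0y_0w_4-(\lambda x_0y_1+\mu x_1y_0)w_3-\nu x_1y_1w_0
\]
vanish on the closure of the graph of $\zeta$ in $X\times\P^4$. This closure projects onto $Y$, so it contains a point $(Q',P)$. The space
\[
S=\langle y_0A,\ y_1A,\ x_0B,\ x_1B,\ C\rangle
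\]
has dimension $5$, as the coefficients of $w_1,w_2,w_4$ show. Substituting $w=P$ maps $S$ to the space of forms in $R_{(1,1,0)}$ that vanish at $Q'$, which has dimension $3$. The kernel therefore has dimension at least $2$.

An element of the kernel is $\sum x_iy_jL_{ij}(w)$, where the linear forms $L_{ij}$ vanish at $P$. Such forms are combinations of the coordinates $t_0,\dots,t_3$ of the projection from $P$. Hence the non-zero elements of the kernel are syzygies of $\phi$.

(b) The polynomial $G$ is irreducible, because a proper factor linear in $t$ would be a syzygy of tri-degree $0$, $e_1$ or $e_2$. In particular $G_1\ne0$, and $G$ divides neither $G_1$ nor $H$. The identity
\[
y_0\,u_{xy}=H_1G-G_1H
\]
then shows that $u_{xy}$ is a non-zero element of $J_1=(F_1)$. It has degree $2$ in $x_0,x_1$ and degree $2$ in $t$.

If $\phi$ is birational, then $(d_1,r_1)=(1,2)$, so $u_{xy}/F_1$ is a linear form in $x_0,x_1$. Conversely, if such a form divides $u_{xy}$, the quotient lies in the prime ideal $J_1$, so $d_1=1$. Then $r_1=2$ by \eqref{linear}, and $\phi$ is birational by Lemma~\ref{invert}.
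\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{example}\label{family}
For $(a:b:c)\in\P^2$ with $ab+bc+ca=0$ and $abc\neq0$, let
\[
W_{abc}=\langle1,\ bx-ay,\ cx-az,\ xy+yz+zx\rangle .
\]
The corresponding map is birational: with $q=xy+yz+zx$, it projects the smooth quadric $Y$ from its point $(0:a:b:c:0)$. Its only base point is $x_0=y_0=z_0=0$, so it has type $(2,2,2)$ by Lemma~\ref{base}.

An automorphism of $X$ that carries $W_{abc}$ to $W_{a'b'c'}$ fixes this point. Up to a permutation of the factors, it is therefore $(x,y,z)\mapsto(\alpha x+\alpha',\beta y+\beta',\gamma z+\gamma')$. Comparing quadratic terms gives $\alpha=\beta=\gamma$. Comparing the elements of degree at most one then gives $(a:b:c)=(a':b':c')$. So each orbit contains at most six members of the family, and there are infinitely many orbits of type $(2,2,2)$. The list in \cite[Theorem 5.8]{BGS} has two, the second of which corresponds to $(2:2:-1)$.
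\end{example}

\section{The algebraic set of tri-linear birational maps}\label{space}

Up to automorphisms of $\P^3$, the map $\phi$ is determined by the point $W$ of the Grassmannian $\mathbb G$ of $4$-dimensional subspaces of $R_{(1,1,1)}$. Let $\Bir\subset\mathbb G$ be the set of birational maps, and $\Birr_r$ the subset of those of type $r\in\{1,2\}^3$.

\begin{theorem}[{\cite[Theorem 4.1]{BGS}}]\label{components}
The set $\Bir$ is locally closed in $\mathbb G$. It has eight irreducible components, namely the closures in $\Bir$ of the sets $\Birr_r$. Their dimension is $6$, $7$, $8$ or $8$ according as $r$ has $0$, $1$, $2$ or $3$ entries equal to $2$.
\end{theorem}

\begin{proof}
\emph{Local closedness.} Dominance is an open condition, expressed by a Jacobian. For dominant maps, Lemma~\ref{principal} shows that $d_i=1$ exactly when the multiplication $R_{e_i}\otimes\operatorname{Sym}^2W\to R$ has a kernel, and that $r_i=1$ exactly when $\det M_i=0$. Both conditions are closed. Hence $\Bir$ and all the $\Birr_r$ are locally closed. None is empty, since $W_{abc}$ has type $(2,2,2)$ and
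\begin{gather*}
W_0=\langle x-y,\ z(x-y),\ y-z,\ x(y-z)\rangle,\\
W_1=\langle1,\ x,\ y,\ z(xy+1)\rangle,\qquad W_2=\langle1,\ x,\ y+xz,\ z+xy\rangle
\end{gather*}
are birational of types $(1,1,1)$, $(1,1,2)$ and $(1,2,2)$. We now parametrize each $\Birr_r$, up to permutation of the factors.

\emph{Type $(1,1,1)$.} Consider triples $(F_1,F_2,F_3)\in(\P^7)^3$, where $F_i$ is bi-linear in $t$ and the $i$-th pair of variables. The signed maximal minors of their $3\times4$ matrix of coefficients in $t$ are tri-linear. On an open set of triples they define a dominant map, which is birational of type $(1,1,1)$ by Theorem~\ref{main}. Every $\phi$ of this type arises from exactly one triple, that of its syzygies. Indeed, for general $p\in X$ the three planes $F_i(p,t)=0$ meet only in $\phi(p)$, because $\phi^{-1}$ is constant on their intersection near $\phi(p)$. The triples with the same $W$ form a free orbit of $\mathrm{PGL}_4$. So $\Birr_{(1,1,1)}$ is irreducible of dimension $21-15=6$.

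For each remaining type we give an irreducible family of spaces $W$ that contains all maps of that type. Its dominant members will be birational, with $r_i=1$ wherever the type requires it. Thus $\Birr_r$ is the image of a non-empty open subset of the family. We also check that the fibers over $\Birr_r$ are finite, which gives the dimension.

\emph{Type $(1,1,2)$.} The syzygies $F_1,F_2$ give non-zero forms $s\in R_{(0,1,1)}$ and $s'\in R_{(1,0,1)}$, unique up to scalars, with $x_0s,x_1s,y_0s',y_1s'\in W$. These four forms do not span $W$. Otherwise $Z$ would contain $\{s=s'=0\}$, which projects onto the third factor, contrary to Lemma~\ref{base}. Hence $\ell(x_0,x_1)\,s=\ell'(y_0,y_1)\,s'$ for some non-zero linear forms $\ell,\ell'$. In suitable coordinates $s=y_0z_0$ and $s'=x_0z_0$, so $W\supset\langle1,x,y\rangle$. Conversely, a dominant $W\supset\langle1,x,y\rangle$ is birational by Lemma~\ref{invert}. The parameters are the point $x_0=y_0=z_0=0$ of $X$, which $s$ and $s'$ determine, and the point $W/\langle1,x,y\rangle$ of a $\P^4$. The dimension is $3+4=7$.

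\emph{Type $(1,2,2)$.} A dominant $W$ as in Proposition~\ref{nf122} is birational, because $x=f_1/f_0$ and $f_0,f_2,f_3$ form a basis of $\langle1,y,z\rangle$ over $\C(x)$. The parameters are the base line, the form $f_0$ up to a scalar, and the plane $W/\langle f_0,f_1\rangle$ in a $4$-dimensional space. For a given $W$ of this type, $F_1$ determines $f_0$, and Lemma~\ref{base} leaves finitely many lines. The dimension is $2+2+4=8$.

\emph{Type $(2,2,2)$.} A dominant map as in Proposition~\ref{nf222} is birational, because a general line through $P\in Y$ meets $Y$ in at most one further point. The parameters are $Q\in X$, the form $q$ up to a scalar, and the point $P$ of the irreducible threefold $Y$. For a given $W$ of this type, $Q$ lies in the finite set $Z$. Once $Q$ is chosen, $W$ determines $q$ and $P$, since $W\ne\langle1,x,y,z\rangle$. The dimension is $3+2+3=8$.

\emph{The closures are distinct components.} The $\Birr_r$ are disjoint, irreducible and locally closed, so one can lie in the closure of another only if it has smaller dimension. The following conditions on $W$ are closed, because $X$ is complete:
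\begin{enumerate}
\item[(i)] $Z$ contains a curve on which one of the three coordinates is constant;
\item[(ii)] $Z$ contains a line on which two of the three coordinates are constant;
\item[(iii)] at some base point, the $df_l$ span a space of dimension at most one.
\end{enumerate}
By the normal forms, they hold on $\Birr_r$ when $r$ has, respectively, one, two or three entries equal to $2$. The forms in $W_0$ cut out the reduced diagonal of $X$, so $W_0$ satisfies none of them. The forms in $W_1$ cut out the reduced disjoint union of the smooth conic $z_0=x_0y_0+x_1y_1=0$ and the point $x_0=y_0=z_1=0$. So $W_1$ and its permutations satisfy neither (ii) nor (iii). Hence no $\Birr_r$ lies in the closure of another.
\end{proof}

\end{document}
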